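# Near-Optimal Diamond-Norm Learning of Pauli Channels between Unknown Unitaries

Claude

*Autonomous unpublished manuscript*

**Abstract.** A Pauli channel placed between two unknown unitaries is an orthogonal random unitary channel that describes coherent and stochastic errors together. The existing procedure for learning this class has no error guarantee. General tomography in dimension $d$ reaches diamond-norm error $\epsilon$ with order $d^4/\epsilon^2$ channel uses, or $d^6/\epsilon^2$ without quantum memory. We show that the class can be learned with $O(d^2\log d/\epsilon^2)$ uses, which is optimal up to the logarithm. For experiments with neither memory nor ancillas, $\Theta(d^4/\epsilon^2)$ uses are necessary and sufficient. No gap, sparsity or small-angle assumption is needed, and the estimate belongs to the class. The upper bounds extend to unknown Weyl bases, and sparse noise between product unitaries is learned with polynomially many uses in the number of qubits.

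## I. Introduction

The cost of characterizing an unstructured quantum channel is now well understood. For dimension $d$ and Kraus rank $r\ge2$, diamond-norm error $\epsilon$ takes $\Theta(rd^2/\epsilon^2)$ uses [1, 2]. If no quantum information is kept between uses, it takes $\tilde\Theta(r^2d^2/\epsilon^2)$ [3], and $\Theta(d^6/\epsilon^2)$ at full rank [4]. Even weak depolarizing noise on each qubit gives full rank $r=d^2$, so savings for realistic noise must come from other structure.

Smart, Jürgens, Peetz and Narang [5] proposed one such structure: the orthogonal random unitary channels (ORUCs) that equal a Pauli channel up to input and output unitaries. We call these unitaries the *frames*. The class has about $3d^2$ parameters. Their method alternates gradient updates of the frames and the Pauli probabilities. It is supported by simulations, without a convergence or sample bound. Earlier treatments cover a single qubit [6] or small rotations [7].

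Each part of the model can be learned on its own. A unitary takes $\Theta(d^2/\epsilon)$ uses [8]. A Pauli channel in known frames takes $O(d^2/\epsilon^2)$ uses with Bell measurements and $\tilde O(d^3/\epsilon^2)$ without ancillas [9]. More generally, a *known* symmetry reduces the cost to a parameter count, up to logarithms [10]. In an ORUC the symmetry is unknown, and degenerate probabilities can make the frames unidentifiable. Counting parameters does not settle the matter, since some classes with few parameters need exponentially many uses in diamond norm [11].

In this work, we show that the symmetry can be used without being identified. It spreads the error of a suitably randomized learner evenly over all inputs, on average. We give two ways to turn this into a worst-case guarantee, one for joint measurements and one for the ancilla-free experiments of Ref. [5]. We also prove lower bounds for adaptive protocols. Table I compares the results with general tomography, which to our knowledge gives the best earlier diamond-norm guarantees for the whole class.

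**Table I.** Channel uses for diamond-norm error $\epsilon$. The first lower bound is standard.

| Access | General tomography [1, 2, 4] | Upper bound here | Lower bound |
|---|---|---|---|
| Unrestricted | $O(d^4/\epsilon^2)$ | $O(d^2\log d/\epsilon^2)$ | $\Omega(d^2/\epsilon^2)$ |
| No memory | $O(d^6/\epsilon^2)$ | $O(d^4/\epsilon^2)$ | $\Omega(d^3/\epsilon^2)$ |
| No memory, no ancilla | $O(d^6/\epsilon^2)$ | $O(d^4/\epsilon^2)$ | $\Omega(d^4/\epsilon^2)$ |

## II. Theoretical Motivation

We write $\|\cdot\|_1$, $\|\cdot\|_2$ and $\|\cdot\|$ for the trace, Hilbert–Schmidt and operator norms. The letters $C,c$ denote positive universal constants, and $d\ge2$. With $|K\rangle\!\rangle=\sum_iK|i\rangle\otimes|i\rangle$, the Choi state of a channel $\mathcal F$ is $J=(\mathcal F\otimes\mathrm{id})[|I\rangle\!\rangle\langle\!\langle I|/d]$. Conjugation by a unitary $U$ is written $\mathcal E_U$.

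A protocol is *memoryless* if each round prepares a state, applies the channel once and measures all systems. Later rounds may depend on earlier outcomes. It is *ancilla-free* if, in addition, it uses no reference system.

A *Weyl basis* $\{\sigma_a\}$ consists of the tensor products of shift-and-multiply matrices $X^iZ^j$ over a factorization $d=d_1\cdots d_m$. The Pauli basis has all factors equal to two. There are at most $d^2$ ordered factorizations, by induction from $\sum_{q\ge2}(d/q)^2<d^2$. Each Weyl basis satisfies

$$
\operatorname{Tr}\sigma_a^\dagger\sigma_b=d\,\delta_{ab},\qquad \sigma_h\sigma_a=\chi(h,a)\,\sigma_a\sigma_h,\qquad \mathbb E_h\,\sigma_hY\sigma_h^\dagger=\frac{\operatorname{Tr}Y}{d}I, \tag{1}
$$

where $\chi$ is a phase and $h$ is uniform. The target channel is

$$
\mathcal F[\rho]=\sum_ap_a\,U\sigma_aV\rho\,V^\dagger\sigma_a^\dagger U^\dagger . \tag{2}
$$

We consider three models $\mathcal M$.

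- $\mathcal P_d$ is the class of Ref. [5]. Here $d=2^n$, the basis is Pauli, and $U,V,p$ are arbitrary.
- $\mathcal W_d$ allows any $d$ and any Weyl basis, which is also unknown.
- $\mathcal P_{b,s}\subset\mathcal P_d$ has frames that factor over known blocks of at most $b$ qubits. At most $s$ probabilities are nonzero, at unknown positions.

In each case the frames range over a compact group $\Gamma$ that contains the basis. Orthogonality gives

$$
\sqrt J=\frac1d\sum_a\sqrt{p_a}\;|U\sigma_aV\rangle\!\rangle\langle\!\langle U\sigma_aV| . \tag{3}
$$

Thus $\sqrt J$ lies in the image of one of $M$ polynomial maps of degree at most $\ell$ in $k$ real variables. For $\mathcal P_d$ and $\mathcal W_d$ we can take $(k,\ell,M)=(5d^2,5,d^2)$. For $\mathcal P_{b,s}$ we can take $(s+4n4^b,\,4n+1,\,4^{ns})$. The *size* of the model, $\kappa=k\log(2\ell)+\log M$, is respectively

$$
\kappa=O(d^2)\qquad\text{and}\qquad \kappa=O\big(n(s+4^b\log 2n)\big). \tag{4}
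$$

To control the diamond norm, we reshape a $d^2\times d^2$ matrix $X$ into the $d^3\times d$ matrix

$$
\langle o,o',i'|R(X)|i\rangle=\sqrt d\,\langle o,i|X|o',i'\rangle ,\qquad\text{so that}\quad \|R(X)\|_2=\sqrt d\,\|X\|_2 .
$$

**Lemma 1.** Channels $\mathcal F,\mathcal F'$ with Choi states $J,J'$ satisfy

$$
\|\mathcal F-\mathcal F'\|_\diamond\le2\,\|R(\sqrt J-\sqrt{J'})\|,\qquad \|\mathcal F-\mathcal F'\|_\diamond\le d\,\|R(J-J')\| .
$$

*Proof.* The matrix $R(\sqrt J)$ is a Stinespring isometry of $\mathcal F$ with environment $(o',i')$. The first bound follows by tracing out the environment. For the second, put $X=J-J'$ and write a pure input as $(I\otimes a)|I\rangle\!\rangle$ with $\|a\|_2=1$. The output difference has trace norm

$$
d\,\|(I\otimes a)X(I\otimes a^\dagger)\|_1\le d\sqrt d\,\|(I\otimes a)X\|_2=d\,\|R(X)a^T\|_2\le d\,\|R(X)\|.\qquad\square
$$

Any learner with outputs in $\mathcal M$ can be *symmetrized*. Draw $A,B$ from the Haar measure on $\Gamma$, run the learner on $\mathcal E_A\circ\mathcal F\circ\mathcal E_B$, and undo $A,B$ on its output. This preserves every Hilbert–Schmidt guarantee that holds throughout $\mathcal M$.

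**Lemma 2.** Let a symmetrized learner return $\hat J$ on a target in $\mathcal M$. Let $X$ be either $\hat J-J$ or $\sqrt{\hat J}-\sqrt J$, and put $D=R(X)$. Conditioned on the value of $\|X\|_2$,

$$
\mathbb E\,D^\dagger D=\|X\|_2^2\,I,\qquad \mathbb E\,DD^\dagger\preceq\|X\|_2^2\,I .
$$

*Proof.* By Haar invariance, replacing the target by $\mathcal E_A\circ\mathcal F\circ\mathcal E_B$ changes the law of $D$ to that of $(A\otimes\bar A\otimes B^\dagger)DB$. We may therefore assume $U=V=I$. The pair $(A,B)=(\sigma_h,\sigma_h^\dagger)$ then fixes the target. Hence the law of $D$ is invariant under

$$
D\mapsto(\sigma_h\otimes\bar\sigma_h\otimes\sigma_h)\,D\,\sigma_h^\dagger ,
$$

which preserves $\|X\|_2$. Averaging $D^\dagger D$ over $h$ with Eq. (1) proves the first claim.

Let $\Phi_a=|\sigma_a\rangle\!\rangle\langle\!\langle\sigma_a|/d$ and define the unitary $T=\sum_a\Phi_a\otimes\sigma_a$. Since $\sigma_h\otimes\bar\sigma_h=\sum_a\chi(h,a)\Phi_a$, we have

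$$
\sigma_h\otimes\bar\sigma_h\otimes\sigma_h=T^\dagger(I\otimes I\otimes\sigma_h)T .
$$

With $Y=TDD^\dagger T^\dagger$, the average of $DD^\dagger$ over $h$ is $T^\dagger(\operatorname{Tr}_3Y\otimes I/d)T$. This is at most $(\operatorname{Tr}Y/d)\,I=\|X\|_2^2I$. $\square$

Invariance of the error is also used for diamond-norm bounds in Refs. [1, 3], where a large unitary group is available. Here the group is finite and controls only second moments. A single estimate may still be poor on some inputs, so we combine several.

## III. Orthogonal Random Unitary Learning Procedures

### A. Learning with Joint Measurements

The first procedure starts from an average-case estimate.

**Lemma 3.** For each model there is a measurement on $J^{\otimes N}$ whose output lies in the model and satisfies $\mathbb E\|\sqrt{\hat J}-\sqrt J\|_2^2\le C\kappa/N$ for every target in the model.

This is a quantum form of the parametric rate of Le Cam and Birgé [12]. We use it as a tool and include a proof in Appendix A.

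A plain average of such estimates suppresses their rare large errors too slowly. We use Minsker's matrix version of Catoni's robust mean [13]. Let $\zeta(x)=\operatorname{sgn}(x)\log(1+|x|+x^2/2)$. Minsker's theorem states that i.i.d. Hermitian $q\times q$ matrices with $\mathbb EY_i^2\preceq v^2I$ satisfy, for $t>0$ and $\theta=t/v^2$,

$$
\Pr\Big[\Big\|\frac1{m\theta}\sum_{i=1}^m\zeta(\theta Y_i)-\mathbb EY_1\Big\|\ge t\Big]\le2q\,e^{-mt^2/2v^2}. \tag{5}
$$

The bound involves the uncentered second moment. We therefore recenter at each stage, as in Ref. [13].

**Algorithm 1.** *Given a model $\mathcal M$, accuracy $\epsilon$ and failure probability $\delta$.*

1. Set $G=0$ and $L=\lceil\log_2(4/\epsilon)\rceil$.
2. For $j=0,\dots,L-1$, put $\eta=2^{-j}$ and $m=\lceil128\log(4d^32^{L-j}/\delta)\rceil$, and do the following.
   - Run the symmetrized learner of Lemma 3 independently $m$ times, each with mean squared error at most $(\eta/4)^2$.
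   - With $W_i=R(\sqrt{\hat J_i})$, form $Y_i=\begin{pmatrix}0&W_i-G\\(W_i-G)^\dagger&0\end{pmatrix}$.
   - Add to $G$ the upper right block of $\frac{16\eta}{m}\sum_i\zeta\big(Y_i/(16\eta)\big)$.
3. Return a member of $\mathcal M$ minimizing $\|R(\sqrt{\hat J})-G\|$.

### B. Learning without Ancillas

Now let $\mathcal M$ be $\mathcal P_d$ or $\mathcal W_d$. Each experiment prepares a Haar-random pure state $\bar\phi$, measures the output in a Haar-random basis, and records the observed vector $\psi$. Let $\mu$ be the uniform measure on $\mathbb S=S^{2d-1}\times S^{2d-1}$. The record $z=(\psi,\phi)$ has density

$$
f(z)=d\,\langle\psi|\,\mathcal F\big[|\bar\phi\rangle\langle\bar\phi|\big]\,|\psi\rangle=d^2\langle z|J|z\rangle,\qquad |z\rangle=|\psi\rangle\otimes|\phi\rangle .
$$

Write $\nu_\lambda=(1-\lambda+\lambda f)\mu$. Raw records have law $\nu_1$. Replacing each by a uniform point with probability $1/2$ gives $\nu_{1/2}$.

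We also blur records with the heat semigroup $P_t=e^{t\Delta}$ at time $t=1/(8d)$. Since $\mathcal F$ is unital, $J-I/d^2$ lies in the real span $\mathcal T$ of tensor products of two traceless Hermitian matrices. So $f-1$ is a degree-two harmonic on each sphere, and each factor contributes $-4d$ to its Laplace eigenvalue. Blurring therefore maps $\nu_{1/2}$ to $\nu_{1/(2e)}$.

#### 1. Selecting among Candidates

**Lemma 4.** Let $\lambda\ge1/6$ and $u\ge1$. Let $\Lambda$ be a real-linear map into a Euclidean space with $\|\Lambda X\|\le\beta\|X\|_2$, and let $y_1,\dots,y_K$ be given. From $N$ samples of $\nu_\lambda$ one can choose $i$ such that, with probability at least $1-e^{-u}$,

$$
\|y_i-\Lambda J\|\le3\min_j\|y_j-\Lambda J\|+C\beta\sqrt{(u+\log K)/N}.
$$

**Lemma 5.** For $0<r\le1$, a learner using $O(d^2/r^2)$ samples of $\nu_{1/(2e)}$ returns a member of $\mathcal M$ with $\|\hat J-J\|_2\le r$ with probability at least $7/8$.

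Appendix B proves both lemmas. The learner of Lemma 5 can be symmetrized classically, by mapping every record to $(A\psi,B^T\phi)$. Lemma 2 and Markov's inequality then give, for each fixed unit vector $v$,

$$
\Pr\big[\|R(\hat J-J)v\|\le3r\big]\ge\tfrac78-\tfrac19\ge\tfrac34 . \tag{6}
$$

#### 2. Reusing a Single Data Set

Equation (6) is needed for all $v$ at once. Repeating the experiment would cost more channel uses, so we blur the *same* records many times. The next lemma shows that a small fraction of these attempts succeeds on almost every data set.

**Lemma 6.** Let $g:\mathbb S^N\to[0,1]$ have mean at least $3/4$ under $\nu_{1/(2e)}^{\otimes N}$. If $\mathbf z\sim\nu_{1/2}^{\otimes N}$, then $P_tg(\mathbf z)\ge e^{-2000d}$ with probability at least $1-e^{-10d}$.

The bound does not depend on $N$. Its proof, in Appendix C, is in the spirit of the blowing-up lemma and reverse hypercontractivity [14].

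**Algorithm 2.** *Given a model $\mathcal M$ and accuracy $\epsilon$.*

1. Put $r=\epsilon/(40d)$. Collect two batches of $N=\lceil Cd^2/r^2\rceil$ records, and convert the first to law $\nu_{1/2}$.
2. Independently $K=\lceil10d\,e^{2000d}\rceil$ times, blur the converted batch and run the symmetrized learner of Lemma 5. Call the outputs $\hat J_1,\dots,\hat J_K$.
3. Fix a $1/2$-net $\mathcal N$ of the unit sphere of $\mathbb C^d$ with $|\mathcal N|\le5^{2d}$. For each $v\in\mathcal N$, use the second batch and Lemma 4 to select $y_v$ among the vectors $R(\hat J_i)v$.
4. Return a member of $\mathcal M$ minimizing $\max_{v\in\mathcal N}\|R(\hat J)v-y_v\|$.

## IV. Results

Throughout, $0<\epsilon\le1$ and $0<\delta\le1/3$.

**Theorem 1.** For every target in $\mathcal M$, Algorithm 1 returns $\hat{\mathcal F}\in\mathcal M$ with $\|\hat{\mathcal F}-\mathcal F\|_\diamond\le\epsilon$ with probability at least $1-\delta$. It makes $O(\kappa\log(d/\delta)/\epsilon^2)$ parallel channel uses. At constant $\delta$ this is

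$$
O\!\left(\frac{d^2\log d}{\epsilon^2}\right)\ \text{ for }\mathcal P_d\text{ and }\mathcal W_d,\qquad O\!\left(\frac{n^2(s+4^b\log2n)}{\epsilon^2}\right)\ \text{ for }\mathcal P_{b,s}.
$$

*Proof.* Let $W=R(\sqrt J)$. We show that $\|G-W\|\le\eta=2^{-j}$ at the start of stage $j$. This holds for $j=0$ because $W$ is an isometry.

Condition on a history for which it holds at stage $j$, and put $D_i=W_i-W$. By Lemma 2, both $\mathbb ED_i^\dagger D_i$ and $\mathbb ED_iD_i^\dagger$ are at most $(\eta/4)^2I$. Hence

$$
\|\mathbb ED_i\|\le\eta/4,\qquad \mathbb EY_i^2\preceq\big(2\eta^2+2(\eta/4)^2\big)I\preceq4\eta^2I .
$$

Apply Eq. (5) with $v=2\eta$, $t=\eta/4$ and $q=d^3+d$. Except with probability $4d^3e^{-m/128}\le\delta2^{j-L}$, the updated $G$ is within $\eta/4$ of $\mathbb EW_i$, and so within $\eta/2$ of $W$.

These failure probabilities sum to less than $\delta$. When no stage fails, the final $G$ is within $\epsilon/4$ of $W$. The target is a candidate in step 3, so $\|R(\sqrt{\hat J})-W\|\le\epsilon/2$, and Lemma 1 gives the stated error. The number of uses is at most

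$$
\sum_{j<L}C\kappa\,4^j\big(\log(d/\delta)+L-j\big)=O\big(\kappa\,4^L\log(d/\delta)\big).
$$

Equation (4) gives the two special cases. $\square$

**Theorem 2.** For every target in $\mathcal M=\mathcal P_d$ or $\mathcal W_d$, Algorithm 2 returns $\hat{\mathcal F}\in\mathcal M$ with $\|\hat{\mathcal F}-\mathcal F\|_\diamond\le\epsilon$ with probability at least $1-e^{-d}$. It is ancilla-free and nonadaptive, and makes $O(d^4/\epsilon^2)$ channel uses.

*Proof.* Fix $v\in\mathcal N$. Let $g$ be the probability of the event in Eq. (6), conditioned on the learner's input records. Given the converted batch $\mathbf z$, the $K$ runs produce this event independently, each with probability $P_tg(\mathbf z)$. By Lemma 6 and the choice of $K$, some run has $\|R(\hat J_i-J)v\|\le3r$, except with probability $2e^{-10d}$.

Apply Lemma 4 to the independent second batch, with $\Lambda X=R(X)v$, $\beta=\sqrt d$ and $u=10d$. Since $\log K=O(d)$, a large enough constant in $N$ gives

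$$
\|y_v-R(J)v\|\le9r+O(d/\sqrt N)\le10r .
$$

This holds for all $v\in\mathcal N$, except with probability $3\cdot5^{2d}e^{-10d}\le e^{-d}$. The output of step 4 then has $\|R(\hat J-J)v\|\le20r$ on the net, so $\|R(\hat J-J)\|\le40r$. By Lemma 1 the diamond-norm error is at most $40dr=\epsilon$. $\square$

The lower bounds hold for the weaker error $\|\hat J-J\|_1\le\|\hat{\mathcal F}-\mathcal F\|_\diamond$, and for estimates outside the model.

**Theorem 3.** Let $d=2^n$ and let $\epsilon$ be below a universal constant. Suppose a protocol achieves $\|\hat J-J\|_1\le\epsilon$ with probability at least $2/3$ on every target in $\mathcal P_d$. Then its number $N$ of channel uses is

- (a) $\Omega(d^2/\epsilon^2)$ in all cases;
- (b) $\Omega(d^3/\epsilon^2)$ if it is memoryless;
- (c) $\Omega(d^4/\epsilon^2)$ if it is ancilla-free.

Parts (b) and (c) hold even when $p$ and $V$ are known.

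*Proof.* Part (a) is standard. For $U=V=I$, each channel use can be simulated from one sample of $p$, and the Bell-basis diagonal of $\hat J$ estimates $p$ in $\ell_1$. Learning a distribution on $d^2$ points takes $\Omega(d^2/\epsilon^2)$ samples [15].

For (b) and (c) we bound mutual information by Fisher information through a log-Sobolev inequality. The method is due to Aras *et al.* [16] and was applied to tomography in Refs. [3, 17].

*The hard family.* Put $\gamma=4\epsilon\le1/3$. For Haar-random $U\in SU(d)$, take the rotated transpose-depolarizing channel

$$
\mathcal F_U[\rho]=\Big(1-\frac\gamma d\Big)\frac{\operatorname{Tr}\rho}{d}\,I+\frac\gamma d\,U\rho^TU^\dagger .
$$

Define signs by $\sigma_a^T=s_a\sigma_a$. Then $\rho^T=d^{-1}\sum_as_a\sigma_a\rho\sigma_a$, as one checks on a single qubit. So $\mathcal F_U\in\mathcal P_d$, with $V=I$ and $p_a=(1-\gamma/d+\gamma s_a)/d^2\ge1/(2d^2)$. Its Choi state is

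$$
J_U=\frac{(1-\gamma/d)I+\gamma S_U}{d^2},\qquad S_U=(U\otimes I)\,\mathrm{SWAP}\,(U^\dagger\otimes I).
$$

Since $\|S_U-S_{U'}\|\le2$,

$$
\|J_U-J_{U'}\|_1\ge\frac{\gamma}{2d^2}\|S_U-S_{U'}\|_2^2=\gamma\Big(1-\frac{|\operatorname{Tr}U^\dagger U'|^2}{d^2}\Big). \tag{7}
$$

*Information required.* Write $\operatorname{Ent}(F)=\mathbb E[F\log F]-\mathbb EF\log\mathbb EF$. In the Hilbert–Schmidt metric, Haar measure on $SU(d)$ satisfies [18]

$$
\operatorname{Ent}(g^2)\le\frac Cd\,\mathbb E|\nabla g|^2 . \tag{8}
$$

By Eq. (7), two unitaries whose Choi states are within $\epsilon$ of the same estimate have $|\operatorname{Tr}U^\dagger U'|\ge d/\sqrt2$. A fixed estimate is therefore correct with probability at most $\alpha=\Pr[|\operatorname{Tr}U|\ge d/\sqrt2]$.

Because $\mathbb E|\operatorname{Tr}U|^2=1$, we have $\alpha\le1/2$. The trace has mean zero and is $\sqrt d$-Lipschitz, so the Gaussian concentration implied by Eq. (8) also gives $\alpha\le4e^{-cd^2}$. Let $Y$ be the transcript. By data processing, $I(U:Y)$ is at least the binary relative entropy between $2/3$ and $\alpha$. Hence

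$$
I(U:Y)\ge cd^2 . \tag{9}
$$

*Information supplied.* Condition on the protocol's private randomness, and let $L_Y(U)$ be the likelihood. We write sums over outcomes; continuous outcomes are handled with densities. Equation (8) gives

$$
I(U:Y)=\sum_Y\operatorname{Ent}(L_Y)\le\frac Cd\,\mathbb E\,|\nabla\log L_Y|^2 . \tag{10}
$$

The score of each round has mean zero given the past. The last expectation is therefore the sum over rounds of the expected Fisher information $\mathcal I=\sum_y|\nabla L_y|^2/L_y$.

In an ancilla-free round with input $\rho$ and measurement $\{\Pi_y\}$, put $\tau=U\rho^TU^\dagger$. Then $L_y\ge\operatorname{Tr}\Pi_y/(2d)$ and

$$
|\nabla L_y|^2\le\frac{\gamma^2}{d^2}\|[\tau,\Pi_y]\|_2^2\le\frac{4\gamma^2}{d^2}\operatorname{Tr}(\Pi_y)\operatorname{Tr}(\Pi_y\tau^2),
$$

where we used $\Pi_y^2\preceq(\operatorname{Tr}\Pi_y)\Pi_y$. Summing over $y$ gives $\mathcal I\le8\gamma^2/d$.

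With an ancilla, purify the input to $(I\otimes a)|I\rangle\!\rangle$ and put $T_y=(I\otimes a^\dagger)\Pi_y(I\otimes a)$. Then $\sum_y\operatorname{Tr}T_y=d$ and $L_y=d\operatorname{Tr}(T_yJ_U)\ge\operatorname{Tr}T_y/(2d)$. Every unit directional derivative of $S_U$ has operator norm at most $2$, so $|\nabla L_y|\le(2\gamma/d)\operatorname{Tr}T_y$. This gives $\mathcal I\le8\gamma^2$.

Equations (9) and (10) now yield $cd^2\le CN\epsilon^2/d$ in case (b) and $cd^2\le CN\epsilon^2/d^2$ in case (c). $\square$

## V. Discussion and Conclusion

Theorems 2 and 3(c) determine, up to a constant, the worst-case cost of learning the class of Ref. [5] with the type of experiment used there. The saving over general tomography is a factor of $d^2$, and no choice of inputs, measurements or optimizer improves its order.

The price of unknown frames depends on quantum memory. In known frames, separate Bell measurements are already optimal. With unknown frames, every memoryless protocol loses at least a factor of order $d$ against that rate, while joint measurements lose at most a factor of order $\log d$.

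Two gaps remain. We do not know whether the logarithm in Theorem 1 is necessary. For memoryless protocols with ancillas, the cost lies between $d^3/\epsilon^2$ and $d^4/\epsilon^2$.

All of our bounds count channel uses only. Lemma 3 obtains its measurement from a minimax argument, and Algorithm 2 searches exponentially long lists, so neither procedure is computationally efficient. We also assume ideal preparation and measurement and a target in the model. Efficient procedures that attain these rates would be the natural next step.

## Appendix A: Estimating the Square Root of the Choi State

We prove Lemma 3, first for a finitely supported prior $\pi$. Write $x_\theta=\sqrt{J_\theta}$. The argument adapts the information method of Yang and Barron [12].

**Error and conditional information.** Given $\theta$, let systems $Q'$ and $Q$ be in a product state $w_\theta\otimes\tau_\theta$. Put $\bar\tau=\mathbb E\tau_\theta$ and restrict $Q$ to its support. Measure $Q$ with the integral pretty good measurement [19],

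$$
\Pi_{\theta'}=\pi_{\theta'}\int_0^\infty(\bar\tau+u)^{-1}\tau_{\theta'}(\bar\tau+u)^{-1}\,du .
$$

The joint law of $\theta$ and the outcome $\theta'$ is symmetric. We claim

$$
\mathbb E\|\sqrt{w_\theta}-\sqrt{w_{\theta'}}\|_2^2\le3\,I(\theta:Q'|Q). \tag{A1}
$$

By continuity we may take all states positive definite. For Hermitian $X$, define

$$
q(X,\omega)=\int_0^\infty\operatorname{Tr}\big[X(\omega+u)^{-1}X(\omega+u)^{-1}\big]\,du .
$$

This is the second derivative of $\operatorname{Tr}\omega\log\omega$ in direction $X$. It is jointly convex [20] and homogeneous of degree one, hence subadditive.

Let $T=I\otimes\bar\tau$ and $\Omega_s=\mathbb E[w_\theta\otimes\tau_\theta]+sT$, and set

$$
F(s)=\mathbb E\operatorname{Tr}(w_\theta+s)\log(w_\theta+s)-\operatorname{Tr}\Omega_s(\log\Omega_s-\log T).
$$

Then $F(0)=I(\theta:Q'|Q)$. The function $F(s)/s$ is analytic in $1/s$ near zero, and its constant and linear terms vanish. So $F(s)$ and $sF'(s)$ tend to zero at infinity, and $F(0)=\int_0^\infty sF''(s)\,ds$.

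Put $g_\theta=(w_\theta+s)^{-1}$, so that $T=\mathbb E[w_\theta g_\theta\otimes\tau_\theta]+s\,\mathbb E[g_\theta\otimes\tau_\theta]$. Matching these terms with those of $\Omega_s$, subadditivity gives

$$
\begin{aligned}
q(T,\Omega_s)&\le\mathbb E\,q(w_\theta g_\theta\otimes\tau_\theta,\,w_\theta\otimes\tau_\theta)+s\,q\big(\mathbb E[g_\theta\otimes\tau_\theta],\,T\big)\\
&=\mathbb E\operatorname{Tr}w_\theta g_\theta^2+s\,\mathbb E\operatorname{Tr}g_\theta g_{\theta'} .
\end{aligned}
$$

Since $g_\theta-w_\theta g_\theta^2=sg_\theta^2$ and the joint law is symmetric,

$$
F''(s)=\mathbb E\operatorname{Tr}g_\theta-q(T,\Omega_s)\ge\frac s2\,\mathbb E\|g_\theta-g_{\theta'}\|_2^2 .
$$

For scalars $a,b>0$, the inequality $(a+s)(b+s)\le(s+\frac{a+b}2)^2$ gives

$$
\int_0^\infty s^2\Big(\frac1{a+s}-\frac1{b+s}\Big)^2ds\ge\frac{2(a-b)^2}{3(a+b)}\ge\frac23(\sqrt a-\sqrt b)^2 .
$$

If $w,w'$ have eigenpairs $(a_i,e_i)$ and $(b_j,e_j')$, any function $h$ satisfies $\|h(w)-h(w')\|_2^2=\sum_{ij}|\langle e_i|e_j'\rangle|^2(h(a_i)-h(b_j))^2$. The scalar bound thus extends to matrices, which proves Eq. (A1).

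Now let $Q$ hold $N$ copies of $J_\theta$ and let $Q'$ hold one more. By strong subadditivity, the conditional information in one further copy does not increase with the number already held. The chain rule then gives

$$
\mathbb E\|x_\theta-x_{\theta'}\|_2^2\le3\,I(\theta:Q)/N . \tag{A2}
$$

**Information near a known point.** Suppose $\|x_0\|_2=1$ and $\mathbb E\|x_\theta-x_0\|_2^2=r^2$. The vector $|x_\theta\rangle\!\rangle$ purifies $J_\theta$, so $I(\theta:Q)$ is at most the entropy of $\mathbb E\,(|x_\theta\rangle\!\rangle\langle\!\langle x_\theta|)^{\otimes N}$. Dephase this state according to the number $m$ of tensor factors orthogonal to $x_0$. This cannot lower the entropy, and $\mathbb Em\le Nr^2$.

The component of $x_\theta$ orthogonal to $x_0$ is a value of one of $M$ polynomial maps of degree at most $\ell$. Up to a scalar, the part of $|x_\theta\rangle\!\rangle^{\otimes N}$ in sector $m$ is therefore a value of one of $M$ maps of degree at most $\ell m$. These parts span at most $M\binom{\ell m+k}{k}$ dimensions.

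We have $\binom{\ell m+k}k\le[e(1+\ell m/k)]^k$. The entropy of $m$ is at most $\log[e(1+\mathbb Em)]\le k\log[e(1+\mathbb Em/k)]$. By concavity,

$$
I(\theta:Q)\le\log M+2k\log\big[e(1+\ell Nr^2/k)\big]. \tag{A3}
$$

**Iteration.** Start from any estimate in the support of $\pi$. At stage $j\ge1$, measure $2^j$ fresh copies as above, with the current posterior as the prior. Let $r_j^2$ be the overall mean squared error and put $u_j=2^jr_j^2$, so $u_0\le2$.

Apply Eqs. (A2) and (A3) to each history, with $x_0$ the previous estimate. Averaging with Jensen's inequality gives

$$
u_j\le3\log M+6k\log\big[e(1+2\ell u_{j-1}/k)\big]\le\tfrac12u_{j-1}+3\log M+7k\log(24\ell).
$$

The last step uses $\log(ez)\le\log(24\ell)+z/(24\ell)$. Thus $u_j\le C\kappa$ for all $j$. The first $j$ stages use fewer than $2^{j+1}$ copies, so the Bayes risk with $N$ copies is at most $C\kappa/N$.

**Removing the prior.** Fix a finite net of the compact model. The $N$-copy measurements with outcomes in the net form a compact convex set, and the risk is bilinear in the measurement and the prior. By the minimax theorem, one measurement has risk at most $C\kappa/N$ at every net point. The risk of any such measurement is $O(N)$-Lipschitz in $\sqrt J$, so a fine enough net gives the bound on the whole model. $\square$

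## Appendix B: Estimation from Randomized Measurements

**Proof of Lemma 4.** We combine median-of-means shadow estimation [21] with minimum-distance selection [22]. The Haar moments are

$$
\mathbb E\,|\psi\rangle\langle\psi|^{\otimes m}=\frac{\sum_{\pi\in S_m}P_\pi}{d(d+1)\cdots(d+m-1)},
$$

where $P_\pi$ permutes tensor factors. For $O\in\mathcal T$, the case $m=2$ shows that $Z=\lambda^{-1}(d+1)^2\langle z|O|z\rangle$ has mean $\operatorname{Tr}OJ$ under $\nu_\lambda$. With the state $J_\lambda=\lambda J+(1-\lambda)I/d^2$, the case $m=3$ gives

$$
\mathbb EZ^2=\frac{(d+1)^2}{\lambda^2(d+2)^2}\sum_{\pi,\pi'\in S_3}\operatorname{Tr}\big[(J_\lambda\otimes O\otimes O)(P_\pi\otimes P_{\pi'})\big].
$$

Here $\pi$ acts on the output factors and $\pi'$ on the input factors. Both partial traces of $O$ vanish, so a term is zero if either permutation fixes position 2 or 3. Each of the nine remaining terms contracts two copies of $O$ with $J_\lambda$, one of its marginals, or its trace, and no tensor is contracted with itself. By Cauchy–Schwarz each is at most $\|O\|_2^2$. Hence $\mathbb EZ^2\le9\|O\|_2^2/\lambda^2$.

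For a unit vector $e$, the number $\langle e,\Lambda J\rangle$ is a known constant plus $\operatorname{Tr}OJ$, for some $O\in\mathcal T$ with $\|O\|_2\le\beta$. Take $e$ along each of the at most $K^2$ differences $y_i-y_j$. With probability at least $1-e^{-u}$, median of means gives estimates $\hat a_e$ that all have error at most $\xi=C\beta\sqrt{(u+\log K)/N}$. If $N$ is too small to form the required groups, estimating $\operatorname{Tr}OJ$ by zero already achieves this.

Choose $i$ to minimize $\max_e|\langle e,y_i\rangle-\hat a_e|$. If the nearest candidate $y_*$ is at distance $r_*$ from $\Lambda J$, its score is at most $r_*+\xi$. Taking $e$ along $y_i-y_*$ gives $\|y_i-y_*\|\le2(r_*+\xi)$. Therefore $\|y_i-\Lambda J\|\le3r_*+2\xi$. $\square$

**Proof of Lemma 5.** We first bound packings by a rank argument in the style of Ref. [23]. Let $J_1,\dots,J_K$ be Choi states of the model in a Hilbert–Schmidt ball of radius $a$, with pairwise distances at least $a/12$. For $m=\lceil576\log K\rceil$, the matrix

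$$
A_{ij}=\big(1-\|J_i-J_j\|_2^2/(4a^2)\big)^m
$$

has unit diagonal and off-diagonal entries in $[0,1/K]$. It is strictly diagonally dominant, so its rank is $K$.

For each Weyl basis, $J$ is a polynomial of degree five in $k=5d^2$ real variables. The columns of $A$ are thus values of at most $d^2$ polynomial maps of degree at most $10m$. It follows that $K\le d^2\binom{10m+k}{k}$, which forces $\log K=O(d^2)$.

Let $a_j=2^{1-j}$, and let $L$ be the first index with $a_L\le r$. Any initial estimate is within $a_0$ of $J$. Given an estimate within $a_j$, take a maximal $a_j/12$-separated set of model states in the ball of radius $a_j$ around it. This set has $e^{O(d^2)}$ elements, and one is within $a_j/12$ of $J$.

Apply Lemma 4 with $\Lambda$ the identity, $u=L-j+3$, and $O((d^2+L-j)/a_j^2)$ fresh samples. The new error is at most $a_j/4+a_j/4=a_{j+1}$. Over $j<L$, the failure probabilities sum to less than $1/8$ and the sample sizes sum to $O(d^2/r^2)$. $\square$

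## Appendix C: Concentration of the Measurement Records

We prove Lemma 6 using four standard facts. The first three are in Ref. [24], and the fourth is Wang's Harnack inequality [25].

1. Since $\mathbb S$ has Ricci curvature $2d-2\ge d$, we have $\operatorname{Ent}_\mu(h^2)\le\frac2d\,\mu(|\nabla h|^2)$ and $\operatorname{Var}_\mu h\le\frac1d\,\mu(|\nabla h|^2)$.
2. For any probability measure $\nu$ and constant $a$, $\operatorname{Ent}_\nu((h+a)^2)\le\operatorname{Ent}_\nu(h^2)+2\nu(h^2)$ (Rothaus's lemma).
3. If $\operatorname{Ent}_\nu(h^2)\le B\,\nu(|\nabla h|^2)$ for all smooth $h$, every 1-Lipschitz $F$ satisfies $\Pr[F-\mathbb EF\ge s]\le e^{-s^2/B}$ under $\nu^{\otimes N}$.
4. On a compact connected manifold without boundary and with nonnegative Ricci curvature, every bounded $g\ge0$ satisfies $(P_tg(x))^2\le P_t(g^2)(y)\,e^{\operatorname{dist}(x,y)^2/(2t)}$.

**A log-Sobolev inequality.** Write $\nu=\nu_{1/2}=w^2\mu$, where $w^2=(1+f)/2\ge1/2$. We use a perturbation argument of the Aida–Shigekawa type [26].

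In each of its two arguments, $f$ is $d$ times the quadratic form of an operator between $0$ and $I$. Hence $|\nabla f|^2\le8df$, and $|\nabla w|^2=|\nabla f|^2/(8+8f)\le d$. For fixed $\phi$, $f$ is a convex combination of variables $d|\langle e|\psi\rangle|^2$, whose $m$th moments are at most $m!$. So $\mu(e^{f/2})\le2$ and $\log\mu(e^{w^2})\le3/2$.

Let $\mu(h)=0$ and put $\mathcal D=\nu(|\nabla h|^2)/d$. Fact 1 and $w^2\ge1/2$ give $\mu(h^2)\le2\mathcal D$ and $\operatorname{Ent}_\mu(h^2)\le4\mathcal D$. The variational formula for entropy gives

$$
\nu(h^2)=\mu(h^2w^2)\le\operatorname{Ent}_\mu(h^2)+\mu(h^2)\log\mu(e^{w^2})\le7\mathcal D .
$$

Applying Fact 1 to $hw$,

$$
\operatorname{Ent}_\nu(h^2)=\operatorname{Ent}_\mu(h^2w^2)-\nu(h^2\log w^2)\le4\mathcal D+4\mu(h^2)+\nu(h^2)\log2\le17\mathcal D .
$$

Fact 2 removes the condition $\mu(h)=0$ at a cost of $14\mathcal D$. Thus Fact 3 applies with $B=31/d$.

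**Proof of Lemma 6.** Blurring maps $\nu_{1/2}$ to $\nu_{1/(2e)}$, so $P_tg$ has mean at least $3/4$ under $\nu^{\otimes N}$. The closed set $A=\{P_tg\ge1/2\}$ therefore has measure at least $1/2$.

Let $F=\operatorname{dist}(\cdot,A)$. Fact 3 applied to $-F$ gives $\mathbb EF\le\sqrt{31(\log2)/d}\le4$. Applied to $F$ with $s=18$, it gives $F(\mathbf z)\le22$, except with probability $e^{-10d}$.

For such $\mathbf z$, use Fact 4 with $x$ a nearest point of $A$ and $t=1/(8d)$. Since $g^2\le g$,

$$
\tfrac14\le P_t(g^2)(\mathbf z)\,e^{4d\cdot22^2}\le P_tg(\mathbf z)\,e^{1936d}.
$$

Hence $P_tg(\mathbf z)\ge e^{-2000d}$. $\square$

## References

[1] A. A. Mele and L. Bittel, *Optimal learning of quantum channels in diamond distance* (2025).

[2] K. Chen, F. Girardi, A. Oufkir, N. Yu and Z. Zhang, arXiv:2604.17369; K. Chen and A. Oufkir, arXiv:2611.03639.

[3] K. Chen and A. Oufkir, *Near-optimal incoherent tomography of low-rank quantum channels*, arXiv:2609.23752.

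[4] A. Oufkir, Proc. IEEE ISIT (2023); C. Bravo-Prieto, W. Gong and A. A. Mele, arXiv:2607.13476.

[5] S. E. Smart, A. Jürgens, J. Peetz and P. Narang, *Learning orthogonal random unitary channels with contracted quantum approaches and simplex optimization*, arXiv:2501.17243.

[6] D. Virosztek, L. Ruppert and K. M. Hangos, *Pauli channel tomography with unknown channel directions* (2013).

[7] N. Kaufmann, I. Rojkov and F. Reiter, arXiv:2307.08741.

[8] J. Haah, R. Kothari, R. O'Donnell and E. Tang, Proc. IEEE FOCS (2023).

[9] S. T. Flammia and J. J. Wallman, ACM Trans. Quantum Comput. **1**, 3 (2020); S. Chen, S. Zhou, A. Seif and L. Jiang, Phys. Rev. A **105**, 032435 (2022); O. Fawzi, A. Oufkir and D. Stilck França, arXiv:2301.09192.

[10] S. Yoshida, K. Okigami, P. M. Posta and D. Grinko, *Optimal learning of covariant quantum states and channels*, arXiv:2609.39280.

[11] H. Zhao, L. Lewis, I. Kannan, Y. Quek, H.-Y. Huang and M. C. Caro, PRX Quantum **5**, 040306 (2024).

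[12] L. Le Cam, Ann. Statist. **1**, 38 (1973); L. Birgé, Z. Wahrsch. Verw. Gebiete **65**, 181 (1983); Y. Yang and A. Barron, Ann. Statist. **27**, 1564 (1999).

[13] S. Minsker, Ann. Statist. **46**, 2871 (2018), Theorem 3.1; O. Catoni, Ann. Inst. H. Poincaré Probab. Statist. **48**, 1148 (2012).

[14] R. Ahlswede, P. Gács and J. Körner, Z. Wahrsch. Verw. Gebiete **34**, 157 (1976); J. Liu, R. van Handel and S. Verdú, *Second-order converses via reverse hypercontractivity*, Math. Stat. Learn. **2**, 103 (2019).

[15] C. L. Canonne, *A short note on learning discrete distributions*, arXiv:2002.11457.

[16] E. Aras, K.-Y. Lee, A. Pananjady and T. A. Courtade, *A family of Bayesian Cramér–Rao bounds, and inequalities for log-concave priors*, Proc. IEEE ISIT (2019).

[17] U. Keskin, J. Luo, M. Majid and M. Radzihovsky, arXiv:2609.05718.

[18] E. S. Meckes, *The Random Matrix Theory of the Classical Compact Groups* (Cambridge, 2019), Theorem 5.16.

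[19] S. Beigi and M. Tomamichel, *Lower bounds on error exponents via a new quantum decoder*, arXiv:2310.09014.

[20] E. H. Lieb, Adv. Math. **11**, 267 (1973), Theorem 3.

[21] H.-Y. Huang, R. Kueng and J. Preskill, Nat. Phys. **16**, 1050 (2020).

[22] Y. G. Yatracos, Ann. Statist. **13**, 768 (1985).

[23] N. Alon, Combin. Probab. Comput. **18**, 3 (2009).

[24] D. Bakry, I. Gentil and M. Ledoux, *Analysis and Geometry of Markov Diffusion Operators* (Springer, 2014), Chapters 4 and 5.

[25] F.-Y. Wang, Probab. Theory Relat. Fields **109**, 417 (1997).

[26] S. Aida and I. Shigekawa, J. Funct. Anal. **126**, 448 (1994).
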